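\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sinc}{sinc}
\begin{document}
\title{Maximal sections of the cube: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vu Khac Ky recently proved that the largest $k$-dimensional central
sections of the $n$-dimensional cube are the products of diagonals of
$k$ coordinate blocks of nearly equal size. His proof ends with a
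computer verification. We give a short proof, including all equality
cases, that can be checked by hand. Transporting the Gaussian measure
onto the section gives the Brascamp--Lieb volume bound with an explicit
gain from the angles between the normals. Sampling a random block of
coordinates shows that this gain covers the passage to integer block
sizes. The first step also answers a question of Ky.
\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification.}
52A40, 52A38; 49Q22.\\
\textit{Key words.} Cube sections, Brenier map, tight frames,
Brascamp--Lieb inequality, random rounding.

\tableofcontents

\section{Introduction}\label{sec:introduction}

How much volume can a subspace of given dimension cut from a cube? The
natural candidates are found by dividing the coordinates into groups and
following a diagonal within each group. It was long conjectured that the
most even division is optimal among all subspaces, and Ky~\cite{Ky} has
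now proved this. The purpose of this paper is to give a simpler proof of
his theorem.

Put $Q_n=[-1/2,1/2]^n$ and write $|\cdot|_k$ for $k$-dimensional volume.
Given a partition of $\{1,\dots,n\}$ into nonempty sets $I_1,\dots,I_k$,
choose for each $l$ a vector with entries $\pm1$ on $I_l$ and $0$
elsewhere. We call the span of these vectors a \emph{block subspace}. It
meets $Q_n$ in a rectangular box with edges of length $\sqrt{|I_l|}$.
If $n=qk+r$ with integers $q\ge1$ and $0\le r<k$, the block subspace is
\emph{balanced} when each $|I_l|$ is $q$ or $q+1$. Exactly $r$ blocks
then have the larger size, and the box has volume
\[
 W_{n,k}=q^{(k-r)/2}(q+1)^{r/2}.
\]

\begin{theorem}[Maximal sections of the cube, Ky]\label{thm:main}
Let $1\le k\le n$. Every $k$-dimensional linear subspace $H$ of $\R^n$
satisfies
\[
 |Q_n\cap H|_k\le W_{n,k},
\]
with equality if and only if $H$ is a balanced block subspace.
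\end{theorem}

For instance, the largest three-dimensional central sections of $Q_8$
come from the partition $8=2+3+3$ and have volume $3\sqrt2$.

\subsection{Earlier work on the problem}

Ball found the maximal hyperplane section in 1986~\cite{Ball1986}.
Three years later he proved the upper bounds $(n/k)^{k/2}$ and
$2^{(n-k)/2}$ for sections of any dimension~\cite{Ball1989}. These
equal $W_{n,k}$ when $k\mid n$ and when $n\le2k$, respectively. The
general statement was conjectured in~\cite{Pooley,Ivanov}; see
also~\cite[Conjecture~1]{NayarTkocz}. Ivanov and
Tsiutsiurupa~\cite{IT} settled the case $k=2$. For hyperplanes, Tang and
Tkocz have recently given elementary proofs of Ball's
theorem~\cite{TT1,TT2}.

To our knowledge, Ky's is the only earlier proof of the general case.
His central idea, which we keep, is that the deficit in the
Brascamp--Lieb inequality controls an \emph{angular defect} $\mathcal E$
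of the normals to the section. He derives such an estimate from Barthe's
transport argument~\cite{Barthe} and Talagrand's transportation
inequality. Combined with variational properties of a maximizing
section, it proves the theorem for $n\ge5k$. Its constant is too weak
for $2k<n<5k$. In that range he uses a refined pairwise estimate, a
density bound obtained by induction on $k$, and a deformation merging
two normals. The resulting inequalities, one for each of nineteen pairs
of multiplicities, are verified by computer on more than three thousand
rectangles.

\subsection{Proof and comparison}

A section of the cube is an intersection of slabs with unit normals
$u_i$ and widths $c_i^{-1/2}$, where $\sum_ic_iu_iu_i\T=I_k$. Let $V$
be its volume, and let $\mathcal E$ be the defect defined
in~\eqref{eq:defect} below. For $n\ge2k$ the proof consists of the two
inequalities
\begin{align}
 2\log V&\le\sum_ic_i\log\frac1{c_i}
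          -\Bigl(\frac4\pi-1\Bigr)\mathcal E,\label{eq:intro-one}\\
 \sum_ic_i\log\frac1{c_i}&\le2\log W_{n,k}
          +\Bigl(\log\frac32-\frac4{27}\Bigr)\mathcal E.\label{eq:intro-two}
\end{align}
The constants are $0.273\ldots$ and $0.257\ldots$, so together they give
$V\le W_{n,k}$, and equality forces $\mathcal E=0$. The second inequality
is proved when all $c_i\ge1/(q+1)$. A coordinate with a smaller weight
is deleted, and induction on $n$ applies.

Our proof of~\eqref{eq:intro-one} reverses the direction of transport.
In~\cite{Ky} the section is mapped into Gaussian space. The image
measure is only approximately Gaussian, and correcting for this is what
weakens the constant. We map the Gaussian measure onto the section by
the Brenier map. The remainder is then an exact Gaussian expectation,
and it reduces to an elementary double integral.

To prove~\eqref{eq:intro-two}, we form a random block around each index
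$i$ by admitting $j$ with probability $(u_i\cdot u_j)^2$. This block
has an integer size, and its weight has mean one. Its fluctuations are
measured by $\mathcal E$.

No maximizing section is chosen, and all $q\ge2$ are treated at once.
For $n\ge2k$ the only result we quote is the Brenier--McCann theorem.
In the classical range $n<2k$ we rely on Ball's Fourier estimate, as Ky
does. We assume no result from~\cite{Ky}.

\section{Frames, widths, and transport from the Gaussian}\label{sec:transport}

By a \emph{frame} we mean unit vectors $u_1,\dots,u_n\in\R^k$ with
weights $c_i>0$ such that $\sum_ic_iu_iu_i\T=I_k$. Write
$s_{ij}=(u_i\cdot u_j)^2$. Taking the trace of the frame identity, and
evaluating its quadratic form at $u_i$, we get
\begin{equation}\label{eq:frame}
 \sum_jc_j=k,\qquad \sum_jc_js_{ij}=1\quad(1\le i\le n).
\end{equation}
In particular $c_i\le1$. Following~\cite{Ky}, we define the angular
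defect of the frame by
\begin{equation}\label{eq:defect}
 \mathcal E=\sum_{i,j}c_ic_js_{ij}(1-s_{ij}).
\end{equation}
All its terms are nonnegative, so $\mathcal E=0$ means that any two of
the $u_i$ are parallel or orthogonal.

Let $\varphi_k$ be the standard Gaussian density on $\R^k$, let
$\varphi=\varphi_1$, and let $G$ be a random vector with density
$\varphi_k$. A convex body $K\subset\R^k$ is a compact convex set with
nonempty interior. Its volume is $|K|$, and its width $w_K(u)$ in a
unit direction $u$ is the length of the interval
$\{u\cdot x:x\in K\}$.

We use the following theorem of Brenier~\cite{Brenier} and
McCann~\cite{McCann}; see~\cite[Theorems~2.12 and~4.8]{Villani}.
\emph{If $f$ and $g$ are probability densities on $\R^k$ with finite
second moments, there is a convex function
$\psi:\R^k\to\R\cup\{+\infty\}$ whose gradient pushes $f\,dx$ forward
to $g\,dx$, and
\[
 f(x)=g(\nabla\psi(x))\det D^2\psi(x)
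 \qquad\text{for $f\,dx$-almost every }x.
\]}%
Here $D^2\psi$ is the Hessian in the sense of Aleksandrov, that is, the
symmetric positive semidefinite matrix in the second-order Taylor
expansion of $\psi$. No further regularity will be needed.

The determinant of this Hessian records the volume of the target. Its
integrals along lines are bounded by the widths of the target.

\begin{lemma}[Volume and widths from one Hessian]\label{lem:transport}
For every convex body $K\subset\R^k$ there is a measurable field $S(x)$
of symmetric positive definite matrices, defined for almost every
$x\in\R^k$, such that
\[
 \det S(x)=|K|\,\varphi_k(x)
 \qquad\text{and}\qquad
 \E\,\frac{u\cdot S(G)u}{\varphi(u\cdot G)}\le w_K(u)
 \quad\text{for every unit vector }u.
\]
\end{lemma}

\begin{proof}
Apply the theorem with $f=\varphi_k$ and $g=\mathbf 1_K/|K|$, and put
$S=D^2\psi$. Since $f>0$, the convex function $\psi$ is finite almost
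everywhere, hence everywhere. Almost everywhere we have
$\nabla\psi\in K$ and $\det S=|K|\varphi_k>0$, so $S$ is positive
definite.

Fix $u$. For $y\in u^\perp$ let $\eta_y$ be the right derivative of the
convex function $t\mapsto\psi(y+tu)$. By Fubini's theorem, for almost
every $y$ the relations
\[
 \eta_y(t)=u\cdot\nabla\psi(y+tu),\qquad
 \nabla\psi(y+tu)\in K,\qquad
 \eta_y'(t)=u\cdot S(y+tu)u
\]
hold for almost every $t$. Thus $\eta_y$ is a nondecreasing function
with values in an interval of length $w_K(u)$. The integral of its
derivative is at most its total increase, so
\[
 \int_\R u\cdot S(y+tu)u\,dt\le w_K(u).
\]
Integrate this against the standard Gaussian measure on $u^\perp$.
Since $\varphi_k(y+tu)/\varphi(t)$ is the density of that measure at
$y$, the left side becomes the expectation in the statement.
\end{proof}

The Brenier map from Gaussian space onto a convex body was used by
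Alesker, Dar, and Milman~\cite{ADM}. Transport from the Gaussian also
underlies proofs of entropy inequalities by Rioul~\cite{Rioul} and
Courtade~\cite{Courtade}. In the next section we pair the Hessian with
a field of positive matrices. This device is close to Serre's proof of
his determinant inequality for divergence-free tensors~\cite{Serre}.

\section{The Jacobian and the angles between normals}\label{sec:angles}

Applying $\log t\le t-1$ to the data of Lemma~\ref{lem:transport} would
give the Brascamp--Lieb bound $|K|\le\prod_iw_K(u_i)^{c_i}$. As is usual
in quantitative transport arguments (see, for example,~\cite{Cordero}),
we keep the remainder. We estimate it by a sum over pairs of normals,
using the even convex function
\begin{equation}\label{eq:F}
 F(t)=|t|-1+e^{-|t|}=t^2\int_0^1(1-\tau)e^{-\tau|t|}\,d\tau .
\end{equation}
The next lemma is a dual form of Ky's pairwise determinant
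inequality~\cite[Lemma~3.1]{Ky}, which one recovers by minimizing over
$S$. The choice of $F$ is his. We give a different proof, by completing
a square.

\begin{lemma}[A pairwise remainder]\label{lem:matrix}
Let $(c_i,u_i)$ be a frame in $\R^k$. For every symmetric positive
definite matrix $S$ and all real numbers $z_1,\dots,z_n$,
\begin{equation}\label{eq:matrix}
 \sum_ic_i\bigl(e^{z_i}\,u_i\cdot Su_i-1-z_i\bigr)-\log\det S
 \ \ge\ \frac12\sum_{i,j}c_ic_js_{ij}F(z_i-z_j).
\end{equation}
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_k$ be an orthonormal basis with $Sf_l=e^{-y_l}f_l$, and
put $p_{il}=c_i(u_i\cdot f_l)^2$. Then $\sum_lp_{il}=c_i$ and
$\sum_ip_{il}=1$. The left side of~\eqref{eq:matrix} is therefore
\begin{equation}\label{eq:eigen}
 \sum_{i,l}p_{il}\bigl(e^{z_i-y_l}-1-(z_i-y_l)\bigr)
 \ \ge\ \sum_{i,l}p_{il}F(z_i-y_l).
\end{equation}
Here we used $e^t-1-t\ge F(t)$, which is an identity for $t\le0$ and
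says $\sinh t\ge t$ for $t\ge0$.

It remains to pass from the pairs $(i,l)$ to the pairs $(i,j)$. We do
this first with a square in place of $F$. Given real numbers $\alpha_i$
and $\beta_l$, set $X=\sum_ic_i\alpha_iu_iu_i\T$ and
$Y=\sum_l\beta_lf_lf_l\T$. Since $\tr(X-Y)^2\ge0$,
\begin{equation}\label{eq:square}
\begin{split}
 \sum_{i,l}p_{il}(\alpha_i-\beta_l)^2
 &=\sum_ic_i\alpha_i^2-2\tr(XY)+\tr(Y^2)\\
 &\ge\sum_ic_i\alpha_i^2-\tr(X^2)
 =\frac12\sum_{i,j}c_ic_js_{ij}(\alpha_i-\alpha_j)^2,
\end{split}
\end{equation}
where the last equality follows from~\eqref{eq:frame}.

Finally, $F$ is an integral of squares. With $h(t)=\min(1,e^t)$,
\[
 F(a-b)=\int_\R\bigl(h(a-\tau)-h(b-\tau)\bigr)^2\,d\tau .
\]
Indeed, for $t=a-b\ge0$ the integral equals
$\int_0^t(1-e^{-\tau})^2d\tau+\frac12(1-e^{-t})^2$. This vanishes at
$t=0$ and has derivative $1-e^{-t}=F'(t)$. Apply~\eqref{eq:square} with
$\alpha_i=h(z_i-\tau)$ and $\beta_l=h(y_l-\tau)$, integrate over
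$\tau$, and combine the result with~\eqref{eq:eigen}.
\end{proof}

In our application $z_i$ is $(u_i\cdot G)^2/2$ plus a constant. The
contribution of one pair can then be estimated directly.

\begin{lemma}[One Gaussian pair]\label{lem:pair}
Let $u,v$ be unit vectors, let $s=(u\cdot v)^2$, and let $b\in\R$. Then
\[
 \E F\Bigl(b+\frac{(u\cdot G)^2-(v\cdot G)^2}2\Bigr)
 \ge\Bigl(\frac4\pi-1\Bigr)(1-s).
\]
\end{lemma}

\begin{proof}
Put $a=\sqrt{1-s}$. The vectors $u+v$ and $u-v$ are orthogonal, and the
product of their lengths is $2a$. Hence
$\frac12((u\cdot G)^2-(v\cdot G)^2)$ has the law of $aZ$, where $Z$ is
the product of two independent standard Gaussian variables. Since $Z$ is
symmetric and $F$ is even and convex,
\[
 \E F(b+aZ)=\tfrac12\E\bigl[F(aZ+b)+F(aZ-b)\bigr]
 \ge\E F(aZ)\ge a^2\,\E F(Z).
\]
The last step follows from the integral in~\eqref{eq:F}, as $a\le1$.
Now $\E|Z|=2/\pi$ and
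\[
 \E e^{-|Z|}=\frac2\pi\int_0^\infty\!\!\int_0^\infty e^{-(x+y)^2/2}\,dx\,dy
 =\frac2\pi\int_0^\infty te^{-t^2/2}\,dt=\frac2\pi .
\]
Thus $\E F(Z)=4/\pi-1$.
\end{proof}

\begin{theorem}[The angular gain]\label{thm:angular}
For every convex body $K\subset\R^k$ and every frame $(c_i,u_i)$,
\[
 \log|K|\le\sum_ic_i\log w_K(u_i)-\frac12\Bigl(\frac4\pi-1\Bigr)\mathcal E .
\]
\end{theorem}

\begin{proof}
Write $w_i=w_K(u_i)$ and $\delta=\sum_ic_i\log w_i-\log|K|$. Take
$S=S(G)$ from Lemma~\ref{lem:transport} and put
$z_i=-\log\bigl(w_i\varphi(u_i\cdot G)\bigr)$. The frame identity gives
$\prod_i\varphi(u_i\cdot G)^{c_i}=\varphi_k(G)$. Hence, almost surely,
\[
 -\sum_ic_iz_i-\log\det S=\delta ,
\]
and Lemma~\ref{lem:matrix} reads
\[
 \delta+\sum_ic_i\Bigl(\frac{u_i\cdot S(G)u_i}{w_i\,\varphi(u_i\cdot G)}-1\Bigr)
 \ge\frac12\sum_{i,j}c_ic_js_{ij}\,
 F\Bigl(\log\frac{w_j}{w_i}+\frac{(u_i\cdot G)^2-(u_j\cdot G)^2}2\Bigr).
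\]
Take expectations. On the left we get at most $\delta$, by
Lemma~\ref{lem:transport}. On the right we get at least
$\frac12(4/\pi-1)\mathcal E$, by Lemma~\ref{lem:pair}.
\end{proof}

\section{Random blocks and integer sizes}\label{sec:rounding}

For an integer $q\ge1$ let
\[
 L_q(x)=\log q+(x-q)\log(1+1/q)
\]
be the affine function that agrees with $\log x$ at $q$ and $q+1$. By
strict concavity of the logarithm,
\begin{equation}\label{eq:chord}
 \log m\le L_q(m)\quad\text{for all integers }m\ge1,
 \qquad\text{with equality only for }m\in\{q,q+1\}.
\end{equation}
Integrality enters the proof through this inequality, which also
appears in~\cite{Ky}. A general frame has no blocks to which it could be
applied, so we sample them.

\begin{proposition}[The cost of rounding]\label{prop:rounding}
Let $q\ge2$, and let $(c_i,u_i)_{i=1}^n$ be a frame in $\R^k$ with
$c_i\ge1/(q+1)$ for every $i$. Then
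\[
 \sum_jc_j\log\frac1{c_j}\le kL_q(n/k)+\gamma\,\mathcal E,
 \qquad\text{where }\gamma=\log\frac32-\frac4{27}.
\]
\end{proposition}

\begin{proof}
Fix $i$. Form a random set $R\subset\{1,\dots,n\}$ by including each
$j$ independently with probability $s_{ij}$. It contains $i$, so it is
nonempty. Let $N=|R|$ be its size and $C=\sum_{j\in R}c_j$ its weight.
Jensen's inequality and~\eqref{eq:chord} give
\begin{equation}\label{eq:one-block}
 \sum_{j\in R}c_j\log\frac1{c_j}\le C\log\frac NC\le C\,L_q(N)-C\log C .
\end{equation}

We take the expectation of each term on the right. Put
$\sigma_i=\sum_js_{ij}$ and $t_{ij}=s_{ij}(1-s_{ij})$. We have
$\E N=\sigma_i$, and $\E C=1$ by~\eqref{eq:frame}. By independence, the
covariance of $C$ and $N$ is $\sum_jc_jt_{ij}$. As $L_q$ is affine,
\[
 \E[C\,L_q(N)]=L_q(\sigma_i)+\log(1+1/q)\sum_jc_jt_{ij}.
\]
The fourth derivative of $x\log x$ is positive, so Taylor's formula
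gives
\[
 C\log C\ge(C-1)+\tfrac12(C-1)^2-\tfrac16(C-1)^3 .
\]
Again by independence, $\E(C-1)^2=\sum_jc_j^2t_{ij}$ and
$\E(C-1)^3=\sum_jc_j^3t_{ij}(1-2s_{ij})\le\sum_jc_j^3t_{ij}$.
The expectation of~\eqref{eq:one-block} therefore yields
\begin{equation}\label{eq:one-row}
 \sum_js_{ij}c_j\log\frac1{c_j}\le L_q(\sigma_i)
 +\sum_jc_jt_{ij}\Bigl[\log\Bigl(1+\frac1q\Bigr)-\frac{c_j}2+\frac{c_j^2}6\Bigr].
\end{equation}

Let $x=1/(q+1)$, so that $x\le c_j\le1$. The function $-c/2+c^2/6$
decreases on $[0,1]$, so the bracket is at most
$-\log(1-x)-x/2+x^2/6$. This expression increases with $x$ and equals
$\gamma$ at $x=1/3$. Since $q\ge2$, every bracket is at most $\gamma$.

Multiply~\eqref{eq:one-row} by $c_i$ and sum over $i$.
By~\eqref{eq:frame}, the left side becomes $\sum_jc_j\log(1/c_j)$.
The same identities give $\sum_ic_i=k$ and $\sum_ic_i\sigma_i=n$, so
$\sum_ic_iL_q(\sigma_i)=kL_q(n/k)$. Finally,
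$\sum_{i,j}c_ic_jt_{ij}=\mathcal E$.
\end{proof}

The cost of rounding is smaller than the angular gain. Indeed,
$\log\frac32=\int_2^3dx/x<\frac5{12}$ by the trapezoid rule, and
$\pi<\frac{22}7$. Hence
\begin{equation}\label{eq:constants}
 \gamma<\frac5{12}-\frac4{27}=\frac{29}{108}<\frac3{11}<\frac4\pi-1 .
\end{equation}

\section{The volume comparison}\label{sec:comparison}

Let $H\subset\R^n$ be a subspace of dimension $k$, and put
$V=|Q_n\cap H|_k$. Let $A$ be an $n\times k$ matrix whose columns are
an orthonormal basis of $H$. Denote its rows by $v_1,\dots,v_n\in\R^k$
and set $c_i=|v_i|^2$. Then $\sum_iv_iv_i\T=I_k$, and $A$ maps the
convex body
\[
 K=\{x\in\R^k:|v_i\cdot x|\le\tfrac12\text{ for all }i\}
\]
isometrically onto $Q_n\cap H$. If no row vanishes, the vectors
$u_i=v_i/\sqrt{c_i}$ with the weights $c_i$ form a frame, and
$w_K(u_i)\le c_i^{-1/2}$. In that case Theorem~\ref{thm:angular} gives
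\begin{equation}\label{eq:section}
 2\log V\le\sum_ic_i\log\frac1{c_i}-\Bigl(\frac4\pi-1\Bigr)\mathcal E .
\end{equation}

\subsection{The classical codimension range}

For $q=1$, Ball's Fourier argument~\cite{Ball1989} takes the place of
Proposition~\ref{prop:rounding}. We recall it in order to read off the
equality case, as is done in~\cite[Proposition~5.4]{Ky}. It uses two
published inequalities. The first is the geometric Brascamp--Lieb
inequality~\cite{Ball1989,Barthe}: for a frame $(b_i,\theta_i)$ in
$\R^d$ and integrable functions $g_i:\R\to[0,\infty)$,
\begin{equation}\label{eq:BL}
 \int_{\R^d}\prod_ig_i(\theta_i\cdot\xi)^{b_i}\,d\xi
 \le\prod_i\Bigl(\int_\R g_i\Bigr)^{b_i}.
\end{equation}
The second is Ball's integral inequality~\cite{Ball1986}; see
also~\cite{AbiKhuzam}. With $\sinc t=\sin(\pi t)/(\pi t)$,
\begin{equation}\label{eq:sinc}
 \int_\R|\sinc t|^p\,dt\le\sqrt{2/p}\quad\text{for }p\ge2,
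 \qquad\text{with equality only for }p=2 .
\end{equation}

\begin{lemma}[Long rows]\label{lem:long}
If $c_i\ge1/2$ for every $i$, then $2\log V\le(n-k)\log2$, and equality
implies $\mathcal E=0$.
\end{lemma}

\begin{proof}
Put $d=n-k$. If $d=0$, then $V=1$ and the rows are orthonormal. Let
$d\ge1$, and let the columns of the $n\times d$ matrix $B$ be an
orthonormal basis of $H^\perp$. The $i$th row of $B$ has squared length
$b_i=1-c_i\le1/2$. Write the nonzero rows as $\sqrt{b_i}\,\theta_i$.
They give a frame $(b_i,\theta_i)$ in $\R^d$, and $\sum_ib_i=d$.

If $U$ is uniform on $Q_n$, then $B\T U$ has the density
$\rho(y)=|Q_n\cap(H+By)|_k$. This function is continuous at $0$,
because $(1-2|y|)Q_n\subset Q_n-By\subset(1+2|y|)Q_n$ for $|y|<1/2$.
Its Fourier transform is
$\widehat\rho(\xi)=\prod_{b_i>0}\sinc(\sqrt{b_i}\,\theta_i\cdot\xi)$.
By~\eqref{eq:BL} and~\eqref{eq:sinc},
\[
 \int_{\R^d}|\widehat\rho|
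 \le\prod_{b_i>0}\Bigl(b_i^{-1/2}\int_\R|\sinc t|^{1/b_i}\,dt\Bigr)^{b_i}
 \le\prod_{b_i>0}2^{b_i/2}=2^{d/2}.
\]
Fourier inversion now gives $V=\rho(0)\le2^{d/2}$. If equality holds,
each $b_i$ is $0$ or $1/2$ by~\eqref{eq:sinc}. In both cases
$c_i\log(1/c_i)=b_i\log2$. Thus $\sum_ic_i\log(1/c_i)=d\log2=2\log V$,
and~\eqref{eq:section} forces $\mathcal E=0$.
\end{proof}

\subsection{Induction on the number of coordinates}

The induction is simplest if $q$ stays fixed while $n$ varies. We
therefore assume no relation between $q$ and $n/k$ in the next statement.
Deleting a short row is the step used by Ball~\cite{Ball1989} for
$q=1$; it also occurs in~\cite{IT,Ky}.

\begin{theorem}\label{thm:affine}
Fix integers $q,k\ge1$. For every $n\ge k$ and every $k$-dimensional
subspace $H\subset\R^n$,
\begin{equation}\label{eq:affine}
 2\log|Q_n\cap H|_k\le kL_q(n/k).
\end{equation}
If equality holds, then $H$ is a block subspace whose blocks all have
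size $q$ or $q+1$.
\end{theorem}

\begin{proof}
We use induction on $n$. Suppose first that $c_j<1/(q+1)$ for some $j$.
This cannot happen for $n=k$, when all $c_i=1$. Delete the $j$th row of
$A$ to obtain a matrix $A'$. Then
$\det\bigl((A')\T A'\bigr)=\det(I_k-v_jv_j\T)=1-c_j>0$. So $A'K$ has
$k$-dimensional volume $\sqrt{1-c_j}\,V$, and it lies in a
$k$-dimensional central section of $Q_{n-1}$. By the induction
hypothesis,
\[
 2\log V\le kL_q\Bigl(\frac{n-1}k\Bigr)-\log(1-c_j)
 <kL_q\Bigl(\frac{n-1}k\Bigr)+\log\Bigl(1+\frac1q\Bigr)=kL_q(n/k).
\]
In this case~\eqref{eq:affine} holds strictly.

Now suppose that $c_i\ge1/(q+1)$ for all $i$. This case includes $n=k$
and does not use the induction hypothesis. If $q\ge2$,
then~\eqref{eq:section} and Proposition~\ref{prop:rounding} give
\[
 2\log V\le kL_q(n/k)-\Bigl(\frac4\pi-1-\gamma\Bigr)\mathcal E .
\]
By~\eqref{eq:constants}, this proves~\eqref{eq:affine} and shows that
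equality implies $\mathcal E=0$. If $q=1$, Lemma~\ref{lem:long} gives the
same two conclusions, since $kL_1(n/k)=(n-k)\log2$.

Assume finally that equality holds in~\eqref{eq:affine}. We have shown
that no row vanishes and that $\mathcal E=0$. The rows span $\R^k$ and
are pairwise parallel or orthogonal, so they lie on the axes of an
orthonormal basis $f_1,\dots,f_k$. Let $I_l$ be the set of indices of the
rows parallel to $f_l$, and let $m_l=|I_l|\ge1$. By~\eqref{eq:frame},
$\sum_{i\in I_l}c_i=1$. The body $K$ is a box, and its edge in the
direction $f_l$ has length $(\max_{i\in I_l}c_i)^{-1/2}\le\sqrt{m_l}$.
Hence
\[
 2\log V\le\sum_l\log m_l\le\sum_lL_q(m_l)=kL_q(n/k).
\]
Both inequalities must be equalities. The first gives $c_i=1/m_l$ for
all $i\in I_l$, and the second gives $m_l\in\{q,q+1\}$
by~\eqref{eq:chord}. The vector $Af_l$ thus has entries
$\pm m_l^{-1/2}$ on $I_l$ and $0$ elsewhere. These $k$ vectors span $H$.
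\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:affine} with $q=\lfloor n/k\rfloor$. Then
\[
 kL_q(n/k)=k\log q+r\log(1+1/q)=2\log W_{n,k}.
\]
This gives the upper bound and shows that only balanced block subspaces
can attain it. We saw in the introduction that each of them does.
\end{proof}

\section{A consequence and an open question}\label{sec:consequences}

Let $C_{\rm ang}$ be the smallest constant such that
\[
 \mathcal E\le C_{\rm ang}\log\frac{\prod_iw_i^{c_i}}{|K|}
\]
whenever $(c_i,u_i)$ is a frame and $K$ is the intersection of centered
slabs with normals $u_i$ and widths $w_i$. Ky showed that
$2/\log(\pi e/6)\le C_{\rm ang}\le20$, the lower bound being about
$5.67$. He asked whether $C_{\rm ang}<2/(3\log(3/2)-1)\approx9.24$, and
observed that this would make his finite verification
unnecessary~\cite[Question~3]{Ky}. Theorem~\ref{thm:angular} answers the
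question affirmatively, since it gives
\[
 C_{\rm ang}\le\frac{2\pi}{4-\pi}\approx7.32 .
\]

\paragraph{Question. Can transport also replace the Fourier estimate?}
For $q=1$ the proof of Proposition~\ref{prop:rounding} gives the
constant $\log2-5/24\approx0.485$. By the lower bound on $C_{\rm ang}$,
the constant $4/\pi-1$ in Theorem~\ref{thm:angular} cannot be raised
above $\log(\pi e/6)\approx0.353$. A proof of Lemma~\ref{lem:long} along
the present lines would therefore need more than a better angular
constant.

\end{document}
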